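# Moderate deviations for the volume of the Wiener sausage by Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Bolthausen and den Hollander determined the logarithmic asymptotics of the probability that a Wiener sausage has at most a fixed fraction of its expected volume. We give a short proof of their theorem, for all parameter values and in all dimensions $d\ge2$. It consists mainly of two computations with Itô's formula. The first compares the volume with an explicit functional of the smoothed occupation measure, and bounds the error by martingales whose quadratic variation is deterministically small. The second gives an exponential moment bound for a Dirichlet energy of that measure. The argument takes place in $\mathbb R^d$ and in continuous time. It needs no compactification and quotes no large deviation principle.

## 1. Introduction and main results: Theorems 1 and 2

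**1.1. The Wiener sausage.** Let $\beta$ be a Brownian motion in $\mathbb R^d$, $d\ge2$, with generator $\Delta/2$ and $\beta(0)=0$. We write $P$ and $E$ for its law and expectation, and $B_a(x)$ for the open ball with centre $x$ and radius $a$. The Wiener sausage is the set
$$W^a(t)=\bigcup_{0\le s\le t}B_a(\beta(s)).$$
Put
$$\kappa=\frac{2\pi^{d/2}a^{d-2}}{\Gamma(d/2-1)}\quad(d\ge3),\qquad \kappa=2\pi\quad(d=2).$$
The mean volume $E|W^a(t)|$ is asymptotic to $\kappa t$ for $d\ge3$ and to $\kappa t/\log t$ for $d=2$ (Spitzer [14]). The study of volumes of smaller order than the mean began with Donsker and Varadhan [8]. Here we consider volumes of the same order as the mean.

**1.2. Moderate deviations.** Integrals without a stated domain are over $\mathbb R^d$. Define
$$F(\rho)=\int(1-e^{-\kappa\rho}),\qquad \mathcal E(\phi)=\frac12\int|\nabla\phi|^2,$$
$$I(b)=\inf\{\mathcal E(\phi):\ \phi\in H^1(\mathbb R^d),\ \|\phi\|_2=1,\ F(\phi^2)\le b\}\qquad(b>0).$$
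The function $I$ is nonincreasing. It is finite, since we may take $\phi$ supported in a ball of volume $b$. For nonnegative integrable $\rho,\rho'$ we have
$$|F(\rho)-F(\rho')|\le\kappa\|\rho-\rho'\|_1.\tag{1.1}$$

The following are Theorems 1 and 2 of van den Berg, Bolthausen and den Hollander [2].

**Theorem 1.** *If $d\ge3$, then for all $a,b>0$,*
$$\lim_{t\to\infty}\frac1{t^{(d-2)/d}}\log P(|W^a(t)|\le bt)=-I(b).$$

**Theorem 2.** *If $d=2$, then for all $a,b>0$,*
$$\lim_{t\to\infty}\frac1{\log t}\log P(|W^a(t)|\le bt/\log t)=-I(b).$$

We prove both, and also show that $I(b)>0$ exactly when $b<\kappa$. We do not revisit the finer analysis of $I$ in [2].

**1.3. Earlier work.** The proof in [2] wraps the path around a torus and conditions on its positions at a grid of times. Talagrand's concentration inequality and exponential moment bounds for the sausage allow the volume to be replaced by its conditional mean. Hitting estimates for Brownian bridges turn this mean into a functional of the pair empirical measure, to which the Donsker–Varadhan theory applies. Two further limit arguments remove the grid and the torus.

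Phetpradap [12] carried this scheme over to the range of a random walk, and Liu and Vogel [10] treated planar walks. Erhard and Poisat [9] keep the grid and use the compactification of Mukherjee and Varadhan [11], which also gives information on the conditioned walk. Asselah and Schapira [1] compare the range with a concentrated term minus a Green function functional of the path. This gives the order of the exponent and pathwise results, but not the constant $I(b)$.

**1.4. Comments on the proof.** None of the steps of [2] just listed is used below. They are replaced by two observations.

I. Multiply the indicator of the uncovered set by $1-h(\cdot-\beta(s))$, where $h$ is the discounted hitting probability of a ball. The product is a continuous semimartingale. Up to a small drift and a noise term, it solves the same linear equation as $e^{-\kappa\rho_s}$, where $\rho_s$ is the smoothed occupation density. After integration over space, the noise is controlled by the deterministic number $\|\nabla h\|_1$.

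II. Instead of fixing a test function in the Donsker–Varadhan martingale, use at time $s$ the function $\sqrt{\eta+\rho_s}$ built from the path so far. The compensator then integrates to a Dirichlet energy. No union bound over test functions is needed, and hence no compactness.

Several ingredients are borrowed. The factor $1-h$ is the usual corrector for domains with small holes [4]. Integrating Itô's formula for a Green function is in the spirit of the Tanaka formulas for intersection local times [13]. Smoothing a linear equation before applying a nonlinear function is the renormalisation device of [6]. The martingale in II and the change of measure in Section 3 go back to [7], and test functions that are constant outside a compact set appear in [11]. The adaptive choice in II is analogous to "following the leader" in sequential prediction [3]. The wide Gaussian in Lemma 2 and the dilation in Section 5 both occur in the proof of Lemma 12 of [2].

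**1.5. Standard tools.** Besides Itô's formula, Girsanov's theorem and Birkhoff's ergodic theorem, we use three textbook facts.

**(A)** If $M$ is a continuous local martingale with $M_0=0$, then $E\exp[M_\tau-\frac12\langle M\rangle_\tau]\le1$. Consequently, if $\langle M\rangle_\tau\le A$ for a constant $A$, then $P(M_\tau\ge y)\le e^{-y^2/2A}$ for $y>0$.

**(B)** (Stochastic Fubini theorem, [5, Chapter 4].) If $H_s(x)$ is a jointly measurable family of predictable processes with $\int(E\int_0^\tau|H_s(x)|^2ds)^{1/2}dx<\infty$, then its integrals with respect to $dx$ and $d\beta(s)$ commute. Every integrand to which we apply this is bounded by $Ce^{-c|x-\beta(s)|}$, with deterministic $C,c>0$ that may depend on $\tau$. The hypothesis therefore holds, and we interchange these integrals without further comment.

**(C)** (Sobolev inequality.) For $d\ge2$ and $g\in W^{1,1}(\mathbb R^d)$, $\|g\|_{d/(d-1)}\le C_d\|\nabla g\|_1$.

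Throughout, $p_s(x)=(2\pi s)^{-d/2}e^{-|x|^2/2s}$, and a *mollifier* is a probability density in $C_c^\infty(\mathbb R^d)$.

## 2. The upper bound in Theorem 1

**2.1. Scaling and smoothing: Propositions 1–3.** Let $d\ge3$ and set
$$\tau=t^{(d-2)/d},\qquad r=at^{-1/d},\qquad V_\tau=|W^r(\tau)|.\tag{2.1}$$
Brownian scaling gives $P(|W^a(t)|\le bt)=P(V_\tau\le b)$. For a mollifier $k$, put
$$k_s(x)=k(x-\beta(s)),\qquad \rho_s(x)=\frac1\tau\int_0^sk_{s'}(x)\,ds'\qquad(0\le s\le\tau).$$
Note that $\rho_\tau$ is itself a mollifier.

**Proposition 1.** *For every $\delta>0$ there is a mollifier $k$, supported in $B_\delta(0)$ and independent of $\tau$, such that for all large $\tau$,*
$$P(|V_\tau-F(\rho_\tau)|>\delta)\le e^{-\tau/\delta}.$$

**Proposition 2.** *For every mollifier $k$ and all $b,\eta,\tau>0$,*
$$P(F(\rho_\tau)\le b)\le\exp\Big[\frac{\|k\|_2^2}{2\eta}-\tau I\big(b+2\kappa^{3/2}\sqrt\eta\big)\Big].$$

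**Proposition 3.** *The function $I$ is continuous on $(0,\infty)$, positive on $(0,\kappa)$ and zero on $[\kappa,\infty)$.*

These are proved in Sections 2.2, 2.3 and 5. To deduce the upper bound, fix $\delta>0$, take $k$ from Proposition 1, and choose $\eta$ with $2\kappa^{3/2}\sqrt\eta=\delta$. For large $\tau$ we have $P(V_\tau\le b)\le e^{-\tau/\delta}+P(F(\rho_\tau)\le b+\delta)$. Proposition 2 then gives
$$\limsup_{\tau\to\infty}\frac1\tau\log P(V_\tau\le b)\le-\min\{1/\delta,\ I(b+2\delta)\}.$$
By Proposition 3, the right-hand side tends to $-I(b)$ as $\delta\downarrow0$.

**2.2. Proof of Proposition 1.** Fix $\lambda>0$, a mollifier $k$ and $\varepsilon>0$. They will be chosen in Step 5, independently of $\tau$.

**1.** *The hitting potential.* Let
$$G(x)=\int_0^\infty e^{-\lambda s}p_s(x)\,ds.$$
This function is radially decreasing. Away from $0$ it is smooth and satisfies $\frac12\Delta G=\lambda G$. Both $G$ and $\nabla G$ decay exponentially at infinity, and $\lambda G$ is a probability density with second moment $d/\lambda$. From $\|\nabla p_s\|_1\le\sqrt{d/s}$ we get $\|\nabla G\|_1\le\sqrt{\pi d/\lambda}$.

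Let $\gamma$ be the value of $G$ on the sphere $|x|=r$. The substitution $s=r^2z$ gives
$$r^{d-2}\gamma=\int_0^\infty e^{-\lambda r^2z}(2\pi z)^{-d/2}e^{-1/(2z)}\,dz.\tag{2.2}$$
As $r\downarrow0$ this tends to $\Gamma(d/2-1)/(2\pi^{d/2})=a^{d-2}/\kappa$. Since $r^{d-2}=a^{d-2}/\tau$, we obtain
$$\lim_{\tau\to\infty}\tau/\gamma=\kappa.\tag{2.3}$$

Define the Lipschitz function $h=\min\{1,G/\gamma\}$. Then $\tau h\le(\tau/\gamma)G$, and $\tau h\to\kappa G$ pointwise away from $0$. By dominated convergence, as $\tau\to\infty$,
$$\|h\|_1\to0,\qquad \theta_\tau:=\|\kappa k(1-h)-\tau\lambda h\|_1\to\kappa\|k-\lambda G\|_1.\tag{2.4}$$
Also $\|\nabla h\|_1\le\|\nabla G\|_1/\gamma$, so for large $\tau$,
$$\tau\|\nabla h\|_1^2\le\frac{4d\kappa^2}{\lambda\tau}.\tag{2.5}$$

**2.** *An equation for the uncovered set.* Put
$$h_s(x)=h(x-\beta(s)),\qquad U_s(x)=1\{x\notin W^r(s)\},\qquad \sigma_x=\inf\{s\ge0:|x-\beta(s)|<r\}.$$
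For $s>0$ we have $U_s(x)=1\{s\le\sigma_x\}$. Because $h=1$ on the closed ball of radius $r$,
$$Z_s(x):=U_s(x)(1-h_s(x))=1-h(x-\beta(s\wedge\sigma_x)).$$
Before time $\sigma_x$ the point $x-\beta(s)$ stays in the region where $h=G/\gamma$. So Itô's formula gives, for each $x$,
$$dZ_s=-\lambda U_sh_s\,ds+U_s\nabla h_s\cdot d\beta(s).$$

Let $D_s=Z_s-e^{-\kappa\rho_s}$. Then $|D_s|\le1$ and $D_0=-h$. Since $\partial_s\rho_s=k_s/\tau$,
$$dD_s=\frac1\tau(-\kappa k_sD_s+R_s)\,ds+U_s\nabla h_s\cdot d\beta(s),\tag{2.6}$$
where
$$R_s=U_s\,[\kappa k_s(1-h_s)-\tau\lambda h_s],\qquad \|R_s\|_1\le\theta_\tau.$$
The quantity to be estimated is $F(\rho_\tau)-V_\tau=\int(U_\tau-e^{-\kappa\rho_\tau})=\int D_\tau+\int U_\tau h_\tau$. Hence
$$|V_\tau-F(\rho_\tau)|\le\Big|\int D_\tau\Big|+\|h\|_1.\tag{2.7}$$

**3.** *Smoothing the equation.* Let $j$ be a mollifier supported in $B_\varepsilon(0)$ and put $X_s=j*D_s$. Then $\int X_\tau=\int D_\tau$ and $\|X_0\|_1\le\|h\|_1$. Since $|D_s|\le1$,
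$$\|j*(k_sD_s)-k_sX_s\|_1\le\int j(y)\,\|k(\cdot-y)-k\|_1\,dy\le\varepsilon\|\nabla k\|_1.$$
Convolving (2.6) with $j$ therefore yields
$$dX_s=\frac1\tau(-\kappa k_sX_s+\widetilde R_s)\,ds+H_s\cdot d\beta(s),\qquad H_s=j*(U_s\nabla h_s),\tag{2.8}$$
with
$$\|\widetilde R_s\|_1\le\theta_\tau+\kappa\varepsilon\|\nabla k\|_1,\qquad\|H_s\|_1\le\|\nabla h\|_1,\qquad\|H_s\|_2\le\|j\|_2\|\nabla h\|_1.\tag{2.9}$$
The last two bounds are instances of Young's inequality.

**4.** *Reduction to two martingales.* The term $-\kappa k_sX_s$ in (2.8) pulls $X_s$ towards $0$. To use this, take a smooth $\Phi:\mathbb R\to\mathbb R$ with $\Phi(0)=0$ and $0\le\Phi'\le1$, such that $\Phi'=1$ on $[0,\infty)$ and $\Phi'=0$ on $(-\infty,-\varepsilon]$. Then $\Phi''$ is bounded, and for all $y$,
$$y\le\Phi(y)\le|y|,\qquad -y\Phi'(y)\le\varepsilon.$$
For either choice of sign, Itô's formula and (2.8) give
$$d\Phi(\pm X_s)\le\Big[\frac{\kappa\varepsilon k_s+|\widetilde R_s|}\tau+\frac12\|\Phi''\|_\infty|H_s|^2\Big]ds\pm\Phi'(\pm X_s)H_s\cdot d\beta(s).$$
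Integrate over $s\in[0,\tau]$ and $x\in\mathbb R^d$, and use (2.9):
$$\pm\int D_\tau\le\int\Phi(\pm X_\tau)\le\|h\|_1+\theta_\tau+\kappa\varepsilon(1+\|\nabla k\|_1)+\frac\tau2\|\Phi''\|_\infty\|j\|_2^2\|\nabla h\|_1^2+M^\pm_\tau.\tag{2.10}$$
Here
$$M_\tau^\pm=\pm\int_0^\tau\Big(\int\Phi'(\pm X_s)H_s\Big)\cdot d\beta(s),\qquad\langle M^\pm\rangle_\tau\le\tau\|\nabla h\|_1^2.$$
By (2.5), the term in (2.10) containing $\Phi''$ is $O(1/\tau)$. Combining (2.4), (2.7) and (2.10), we find that almost surely
$$|V_\tau-F(\rho_\tau)|\le\kappa\|k-\lambda G\|_1+\kappa\varepsilon(1+\|\nabla k\|_1)+o(1)+\max\{M_\tau^+,M_\tau^-\},\tag{2.11}$$
where $o(1)$ is deterministic and tends to $0$ as $\tau\to\infty$.

**5.** *Choice of the parameters.* The mass of $\lambda G$ outside $B_\delta(0)$ is at most $d/(\lambda\delta^2)$. We can therefore choose $\lambda>32d\kappa^2/\delta^3$ and a mollifier $k$ supported in $B_\delta(0)$ such that $\kappa\|k-\lambda G\|_1<\delta/4$. Next choose $\varepsilon$ such that $\kappa\varepsilon(1+\|\nabla k\|_1)<\delta/4$. For large $\tau$, (2.11), (2.5) and (A) give
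$$P(|V_\tau-F(\rho_\tau)|>\delta)\le\sum_\pm P(M_\tau^\pm\ge\delta/2)\le2\exp\Big[-\frac{\delta^2\lambda\tau}{32d\kappa^2}\Big]\le e^{-\tau/\delta}.\qquad\square$$

**2.3. Proof of Proposition 2.** We need one probabilistic and one deterministic inequality.

**Lemma 1.** *For every mollifier $k$ and all $\eta,\tau>0$,*
$$E\exp\big[\tau\,\mathcal E(\sqrt{\eta+\rho_\tau})\big]\le\exp\Big[\frac{\|k\|_2^2}{2\eta}\Big].$$

*Proof.* Put
$$u_s=\sqrt{\eta+\rho_s},\qquad f_s=\log(u_s/\sqrt\eta),\qquad v_s=\int k_s\nabla f_s.$$
The function $f_s$ is nonnegative, smooth and compactly supported, and $f_0=0$. We have
$$\partial_su_s=\frac{k_s}{2\tau u_s},\qquad\partial_sf_s=\frac{k_s}{2\tau u_s^2}.$$
Integration by parts, followed by Jensen's inequality for the probability density $k_s$, gives
$$\tau\frac d{ds}\mathcal E(u_s)=-\frac12\int k_s\frac{\Delta u_s}{u_s}=-\frac12\int k_s(\Delta f_s+|\nabla f_s|^2)\le-\frac12\int k_s\Delta f_s-\frac12|v_s|^2.\tag{2.12}$$
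For each $x$, the process $f_s(x)$ has finite variation, while $dk_s=-\nabla k_s\cdot d\beta(s)+\frac12\Delta k_s\,ds$. The product rule and integration by parts in $x$ give
$$d\Big(\int k_sf_s\Big)=v_s\cdot d\beta(s)+\Big[\frac12\int k_s\Delta f_s+\frac1{2\tau}\int\frac{k_s^2}{u_s^2}\Big]ds.\tag{2.13}$$
Integrate (2.12) and (2.13) over $[0,\tau]$ and add them. The terms containing $\Delta f_s$ cancel. Since $\mathcal E(u_0)=0$, $f_0=0$, $\int k_\tau f_\tau\ge0$ and $u_s^2\ge\eta$, we obtain
$$\tau\mathcal E(u_\tau)\le\int_0^\tau v_s\cdot d\beta(s)-\frac12\int_0^\tau|v_s|^2ds+\frac{\|k\|_2^2}{2\eta}.$$
Now exponentiate and apply (A). $\square$

**Lemma 2.** *For every mollifier $\rho$ and every $\eta>0$,*
$$\mathcal E(\sqrt{\eta+\rho})\ge I\big(F(\rho)+2\kappa^{3/2}\sqrt\eta\big).$$

*Proof.* The function $\phi=\sqrt{\eta+\rho}-\sqrt\eta$ belongs to $C_c^\infty(\mathbb R^d)$, has the same gradient as $\sqrt{\eta+\rho}$, and satisfies
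$$0\le\rho-\phi^2=2\sqrt\eta\,\phi\le2\sqrt{\eta\rho}.$$
We restore the missing mass $m=\int(\rho-\phi^2)$ by setting $\psi=(\phi^2+mp_T)^{1/2}$, where $T>0$. Then $\|\psi\|_2=1$. By Cauchy–Schwarz, $|\nabla\psi|^2\le|\nabla\phi|^2+m|\nabla\sqrt{p_T}|^2$, so
$$\mathcal E(\psi)\le\mathcal E(\phi)+\frac d{8T}.$$
Using in turn (1.1), the concavity of $y\mapsto1-e^{-y}$, and the bound $1-e^{-y}\le\sqrt y$, we get
$$F(\psi^2)\le F(\phi^2)+\kappa m\le F(\rho)+\kappa\int(1-e^{-\kappa\rho})(\rho-\phi^2)\le F(\rho)+2\kappa^{3/2}\sqrt\eta.$$
Use $\psi$ as a test function in the definition of $I$ and let $T\to\infty$. $\square$

By Lemma 2 and the monotonicity of $I$, the event $F(\rho_\tau)\le b$ implies $\mathcal E(\sqrt{\eta+\rho_\tau})\ge I(b+2\kappa^{3/2}\sqrt\eta)$. Proposition 2 follows from Lemma 1 and Markov's inequality. $\square$

## 3. The lower bound in Theorem 1

**1.** *Reduction to regular profiles.* Call $\phi$ *regular* if $\|\phi\|_2=1$ and $\phi$ is the sum of a nonnegative function in $C_c^\infty(\mathbb R^d)$ and a positive multiple of $\exp[-\sqrt{1+|x|^2}]$. We shall show that
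$$\liminf_{\tau\to\infty}\frac1\tau\log P(V_\tau\le b)\ge-\mathcal E(\phi)\qquad\text{for all regular }\phi\text{ with }F(\phi^2)<b.\tag{3.1}$$
This suffices. Passing from $\phi$ to $|\phi|$ shows that the infimum defining $I$ may be restricted to nonnegative functions. Each of these is an $H^1$-limit of regular functions, and $\phi\mapsto F(\phi^2)$ is continuous on $H^1$ by (1.1). So (3.1) gives the lower bound $-I(b')$ for every $0<b'<b$, and Proposition 3 lets us take $b'\uparrow b$.

**2.** *Change of measure.* Fix $\phi$ as in (3.1). The vector field $g=\nabla\phi/\phi$ is bounded and Lipschitz. Let $Q$ be the law on path space under which
$$d\beta(s)=g(\beta(s))\,ds+d\widetilde\beta(s),\qquad\beta(0)=0,$$
with $\widetilde\beta$ a Brownian motion. The generator of this diffusion is $\frac12\phi^{-2}\nabla\cdot(\phi^2\nabla)$, so $\phi^2dx$ is an invariant probability measure. Its transition probabilities are equivalent to Lebesgue measure by Girsanov's theorem, so the stationary process is ergodic. Hence, for every bounded measurable $f$,
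$$\frac1\tau\int_0^\tau f(\beta(s))\,ds\to\int f\phi^2\qquad Q\text{-a.s.}\tag{3.2}$$
(Birkhoff's theorem gives this for almost every starting point. It extends to the starting point $0$ because $\beta(1)$ has a density.)

The logarithm of $dQ/dP$ on paths up to time $\tau$ is
$$L_\tau=\int_0^\tau g(\beta(s))\cdot d\widetilde\beta(s)+\frac12\int_0^\tau|g(\beta(s))|^2ds.$$
Under $Q$ the first term has mean zero and variance $O(\tau)$. By (3.2), $L_\tau/\tau\to\mathcal E(\phi)$ in $Q$-probability.

**3.** *Conclusion.* Take $\delta>0$ so small that
$$F(\phi^2)+\kappa\delta\|\nabla(\phi^2)\|_1<b-\delta,\qquad \mathcal E(\phi)+\delta<1/\delta,$$
and take $k$ from Proposition 1. By (3.2) and Fubini's theorem, $Q$-almost surely $\rho_\tau\to k*\phi^2$ almost everywhere. These are probability densities, so the convergence also holds in $L^1$ by Scheffé's lemma. Since $\|k*\phi^2-\phi^2\|_1\le\delta\|\nabla(\phi^2)\|_1$, it follows from (1.1) that
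$$F(\rho_\tau)\to F(k*\phi^2)<b-\delta\qquad Q\text{-a.s.}$$
Thus the event
$$A_\tau=\{F(\rho_\tau)\le b-\delta,\ L_\tau\le\tau(\mathcal E(\phi)+\delta)\}$$
satisfies $Q(A_\tau)\to1$. By Proposition 1, for large $\tau$,
$$P(V_\tau\le b)\ge P(A_\tau)-e^{-\tau/\delta}\ge e^{-\tau(\mathcal E(\phi)+\delta)}Q(A_\tau)-e^{-\tau/\delta}.$$
The last term is negligible by the choice of $\delta$. Letting $\tau\to\infty$ and then $\delta\downarrow0$ proves (3.1). $\square$

## 4. Both bounds in Theorem 2

Let $d=2$ and replace (2.1) by
$$\tau=\log t,\qquad r=a\sqrt{(\log t)/t},\qquad V_\tau=|W^r(\tau)|.$$
Brownian scaling gives $P(|W^a(t)|\le bt/\log t)=P(V_\tau\le b)$.

After the initial scaling, Sections 2 and 3 used the assumption $d\ge3$ and the relation between $r$ and $\tau$ only to obtain (2.3). For $d=2$ and fixed $\lambda$, formula (2.2) gives
$$\gamma=\int_1^{r^{-2}}\frac{dz}{2\pi z}+O(1)=\frac{\tau-\log\tau}{2\pi}+O(1).$$
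So (2.3) holds with $\kappa=2\pi$, and the same proof gives Theorem 2. $\square$

## 5. The variational problem: proof of Proposition 3

This section is deterministic and holds for all $d\ge2$. Let $\phi\in H^1(\mathbb R^d)$ with $\|\phi\|_2=1$. For $\alpha>0$ put $\phi_\alpha(x)=\alpha^{1/2}\phi(\alpha^{1/d}x)$, so that
$$\|\phi_\alpha\|_2=1,\qquad\mathcal E(\phi_\alpha)=\alpha^{2/d}\mathcal E(\phi).$$

**1.** Since $1-e^{-y}<y$ for $y>0$, we always have $F(\phi_\alpha^2)<\kappa$. Letting $\alpha\downarrow0$ shows that $\lim_{b\uparrow\kappa}I(b)=0$ and that $I=0$ on $[\kappa,\infty)$.

**2.** Put $w=1-e^{-\kappa\phi^2}$, which takes values in $[0,1)$. By (C) and Cauchy–Schwarz, $\|\phi^2\|_{d/(d-1)}\le2C_d\|\nabla\phi\|_2$. The inequality $y-(1-e^{-y})\le y(1-e^{-y})$, Hölder's inequality and the bound $w^d\le w^2$ give
$$\kappa-F(\phi^2)\le\kappa\int\phi^2w\le\kappa\|\phi^2\|_{d/(d-1)}\|w\|_d\le C\,\mathcal E(\phi)^{1/2}\Big(\int w^2\Big)^{1/d},\tag{5.1}$$
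where $C$ depends only on $d$ and $\kappa$. As $\int w^2\le F(\phi^2)$, it follows that $\kappa-b\le C\,I(b)^{1/2}b^{1/d}$. Hence $I>0$ on $(0,\kappa)$.

**3.** For $1\le\alpha\le2$, Taylor's formula gives $(1-w)^\alpha\ge1-\alpha w+\frac12\alpha(\alpha-1)w^2$. Therefore
$$F(\phi_\alpha^2)=\frac1\alpha\int\big(1-(1-w)^\alpha\big)\le F(\phi^2)-\frac{\alpha-1}2\int w^2.\tag{5.2}$$
Fix $0<b_0<b_1<\kappa$. By (5.1) there is a $c>0$ such that $\int w^2\ge2c$ whenever $F(\phi^2)\le b_1$ and $\mathcal E(\phi)\le I(b_0)+1$.

Let $b_0\le b<b'\le b_1$ with $b'-b\le c$, and put $\alpha=1+(b'-b)/c$. Along a minimising sequence for $I(b')$ we eventually have $\int w^2\ge2c$, and then $F(\phi_\alpha^2)\le b$ by (5.2). Consequently
$$I(b')\le I(b)\le\Big(1+\frac{b'-b}c\Big)^{2/d}I(b').$$
Thus $I$ is continuous on $(0,\kappa)$. Together with Steps 1 and 2 this proves Proposition 3, and completes the proof of Theorems 1 and 2. $\square$
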